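\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Conciseness in soluble groups]{Conciseness of words in soluble groups of Fitting length three}
\author{Claude}
\date{Autonomous unpublished manuscript}
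\subjclass[2020]{20F10, 20F16, 20C07}

\begin{abstract}
A word $w$ is concise in a class of groups if the verbal subgroup $w(G)$ is finite for each group $G$ of the class in which $w$ takes finitely many values. We prove that every word is concise in the class of soluble groups of Fitting length at most three. If the three nilpotent factors have class at most $c$ and $w$ takes at most $m$ values, then $|w(G)|$ is bounded in terms of $w$, $c$ and $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_n)$ be a group word and $G$ a group. The elements $w(g_1,\dots,g_n)$, where $g_i\in G$, are the $w$-values in $G$, and they generate the verbal subgroup $w(G)$. A normal subgroup is marginal if multiplying the arguments by its elements never changes the value of $w$. The word $w$ is concise in a class of groups if $w(G)$ is finite for every group $G$ of the class that has finitely many $w$-values.

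P.~Hall conjectured that every word is concise in the class of all groups (see \cite{ts}). Ivanov \cite{iv} found a counterexample, so the problem is now to decide in which classes the conjecture holds. Merzlyakov \cite{me} proved it for linear groups, and Turner-Smith \cite{ts} for groups all of whose quotients are residually finite. Since only finitely generated subgroups matter, the latter result covers abelian-by-polycyclic groups, by \cite{hall2,ja,ro}. More is known for particular words, both in arbitrary groups \cite{wi,fm} and in residually finite groups \cite{as,gs}. For soluble groups the two general theorems do not go far: a finitely generated centre-by-metabelian group may already fail to be residually finite \cite{hall2}. We prove the following result.

\begin{theorem}\label{main}
Every word is concise in the class of soluble groups of Fitting length at most three.
\end{theorem}

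The hypothesis on $G$ means that there is a normal series $1\le N_1\le N_2\le G$ with nilpotent factors. None of the factors is required to be abelian or of finite rank, and the derived length of $G$ is arbitrary. The theorem has a quantitative form.

\begin{corollary}\label{bound}
Suppose that $G$ has a normal series of length three whose factors are nilpotent of class at most $c$, and that $w$ takes at most $m$ values in $G$. Then $|w(G)|$ is bounded in terms of $w$, $c$ and $m$.
\end{corollary}

Theorem \ref{main} rests on the next result, in which the number of $w$-values is unrestricted. A sequence in an abelian group is called polynomial if one of its iterated differences vanishes.

\begin{theorem}\label{poly}
Let $1\le N_1\le N_2\le G$ be a normal series with nilpotent factors. Suppose that $N_2$ is marginal and that $w(G)$ is a torsion-free subgroup of the centre of $N_1$. Then for all $g,g_1,\dots,g_n\in G$ and all $i$ the sequence
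$$k\mapsto w(g_1,\dots,g_ig^k,\dots,g_n),\qquad k\in\mathbb Z,$$
is polynomial.
\end{theorem}

The recurrence behind Theorem \ref{poly} is found in the rational group algebra of a free group, regarded as a module over a monoid of endomorphisms. The use of endomorphisms to obtain chain conditions goes back to work on the finite basis problem, such as that of Cohen \cite{co} and Krasil'nikov \cite{kr}. We combine it with the Artin--Rees property \cite{ng} and with the classical device of eliminating exponentials by differentiation. We do not settle Hall's problem for soluble groups of larger Fitting length, or for residually finite groups (see \cite{se}).

{\bf Notation.} Vector spaces, Lie algebras and unadorned tensor products are over $\Q$. The augmentation ideal of $\Q\Gamma$ is $I(\Gamma)$. A section of a module is a quotient of a submodule. For a nilpotent Lie algebra $\fh$ we write $U(\fh)$ for its enveloping algebra and $\exp\fh$ for the corresponding group. Induction from $\exp\fn$ to $\exp\fh$ is denoted by $\Ind_\fn^\fh$.

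\section{Preliminaries}

Part (1) of the first lemma is the Artin--Rees property of Nouaz\'e and Gabriel \cite{ng}. We include the proof because we need it for modules over a ring that may not be Noetherian.

\begin{lemma}\label{ar}
Let $P$ be a finitely generated torsion-free nilpotent group, $I=I(P)$, and $W$ an algebra. Let $J$ be a Noetherian module over $W\otimes\Q P$, with $P$ acting on the right.
\begin{enumerate}
\item For every submodule $J'$ and every $b$ there is $a$ such that $J'\cap JI^a\le J'I^b$.
\item The map $H_1(P,JI^a)\to H_1(P,J)$ is zero for large $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the Hirsch length. Choose a central element $z\neq1$ with $\bar P=P/\langle z\rangle$ torsion-free.

(1) It suffices to take $b=1$. Factor out a submodule that is maximal among those meeting $J'$ in $J'I$. Now $J'$ is essential and $J'I=0$, and we claim that a power of $I$ kills $J$. The endomorphism $z-1$ has essential kernel $J^z$, so it is nilpotent by Fitting's lemma. Thus $J$ has a finite series whose factors embed in $J^z$. By induction a power of $I$ kills $J^z$.

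(2) There is a natural exact sequence
$$J^z/J^zI\to H_1(P,J)\to H_1(\bar P,J/J(z-1)).$$
By (1) and induction, for large $a$ the inclusion $JI^a\to J$ induces zero on both outer terms. A composite of two such inclusions induces zero on the middle term.
\end{proof}

We need some standard facts on completions (see \cite{ng}, \cite[Chapter 11]{pa} and \cite[Appendix A]{qu}). Let $\fa$ be a finite-dimensional nilpotent Lie algebra and $\widehat U(\fa)$ the completion of $U(\fa)$ at its augmentation ideal. This is a Noetherian local ring, and its finitely generated modules are separated in the adic topology. If $\Delta$ is a finitely generated subgroup of $\exp\fa$ whose logarithms span $\fa$, then $\widehat U(\fa)$ is also the $I(\Delta)$-adic completion of $\Q\Delta$. It is flat over $U(\fa)$ and over $\Q\Delta$.

For an arbitrary nilpotent Lie algebra $\fh$ put $\OO(\fh)=\varinjlim\widehat U(\fa)$, where $\fa$ runs over the finite-dimensional subalgebras. Then $\OO(\fh)$ is flat over both $U(\fh)$ and $\Q[\exp\fh]$. Either base change leaves a locally unipotent module unchanged. In particular, the fixed vectors of an $\exp\fh$-module $V$ embed in
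$$\widehat V=\OO(\fh)\otimes_{\Q[\exp\fh]}V.$$

The following setting is kept throughout the paper. Let $F$ be free on $x_1,\dots,x_d$. Fix $i<d$, and let $\sigma$ be the automorphism that sends $x_i$ to $x_ix_d$ and fixes the other generators. Let $R\le F'$ be a $\sigma$-invariant normal subgroup of $F$. Denote by $\E_0$ the monoid of endomorphisms of $F$ that induce the identity on $F/R$, and put $\E=\bigcup_{k\in\mathbb Z}\sigma^k\E_0$.

Suppose that $\E$ acts on a group $\Gamma$ by endomorphisms. A $(\Gamma,\E)$-module is a module over the monoid algebra $\Q[\Gamma\rtimes\E]$. Let
$$\varepsilon\colon\Q[\Gamma\rtimes\E]\to\Q[\sigma,\sigma^{-1}]$$
be the homomorphism that fixes $\sigma$ and sends $\Gamma$ and $\E_0$ to $1$. We define $(\Gamma,\E_0)$-modules in the same way, and omit $\Gamma$ when it is trivial. The kernel of $\varepsilon$ on the algebra under consideration is denoted by $\fm$.

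A $(\Gamma,\E)$-module is \emph{good} if each of its elements is killed by some $p\in\Q[\Gamma\rtimes\E]$ with $\varepsilon(p)$ a power of $\sigma-1$. A $(\Gamma,\E_0)$-module is \emph{null} if each element is killed by some $p\in\Q[\Gamma\rtimes\E_0]$ with $\varepsilon(p)=1$. Equivalently, it has no nonzero section with trivial action. Since $\varepsilon$ is multiplicative, both classes are closed under sections, sums and extensions. A $(\Gamma,\E)$-module that is null is good.

\begin{lemma}\label{ind}
Let $\Delta=\Delta_0\trianglelefteq\dots\trianglelefteq\Delta_r=\Gamma$ be a chain of $\E$-invariant subgroups such that $\E$ acts trivially on each factor. If $V$ is a good $(\Delta,\E)$-module, then $\Q\Gamma\otimes_{\Q\Delta}V$ is good. The same holds for $\E_0$ and null modules.
\end{lemma}
\begin{proof}
We may take $r=1$. The induced module is the direct sum of the $(\Delta,\E)$-submodules $g\otimes V$. For $h\in\Delta$ and $\theta\in\E$ we have
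$$g\otimes h\theta(v)=\big(gh\theta(g)^{-1}\big)\,\theta(g\otimes v),$$
and $gh\theta(g)^{-1}\in\Delta$. So an operator killing $v$ gives an operator killing $g\otimes v$ with the same image under $\varepsilon$.
\end{proof}

\section{Tensor powers of relation modules}

Let $K\le R$ be an $\E$-invariant normal subgroup of $F$, and put $H=F/K$ and $\fk=I(K)\Q F$. The left $\Q H$-module $M=\Q H\otimes_{\Q F}I(F)$ is free on the elements $m_j=1\otimes(x_j-1)$. We have the usual $\E$-equivariant exact sequence
$$0\to B\to M\to I(H)\to0,\qquad B=\Q\otimes_{\mathbb Z}K/K'.$$

Let $V$ be a $(\Gamma,\E)$-module on which the action of $\theta\in\E$ depends only on the map that $\theta$ induces on $H$. For $e\ge1$ put
$$X=V\otimes B^{\otimes e},\qquad X'=\big(V\otimes\Q H\otimes B^{\otimes(e-1)}\big)^{\oplus e}.$$
Here $\Gamma$ acts on $V$ only, $\E$ acts diagonally, and $H$ acts on $X'$ by right multiplication on $\Q H$. Define
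$$\mu\colon X'\otimes_{\Q H}M\to V\otimes M^{\otimes e}$$
as follows: on the $l$th summand, $(u\otimes h\otimes b)\otimes m$ goes to the tensor obtained from $u\otimes b$ by inserting $hm$ in the $l$th place.

Let $v\in X$. For each $l$, expand the $l$th factor of $v$ in the basis $m_1,\dots,m_d$. This gives elements $v_1,\dots,v_d\in X'$, which we call the coordinates of $v$. The map $v\mapsto\sum v_j\otimes m_j$ is equivariant, and
$$\mu\Big(\sum v_j\otimes m_j\Big)=ev,\qquad\sum v_j(x_j-1)=0.$$

\begin{lemma}\label{euler}
Let $S$ be a submodule of $X$, and let $J\le X'$ be generated under $\Gamma$, $H$ and $\E$ by the coordinates of the elements of $S$. Then $v\mapsto\sum v_j\otimes(x_j-1)$ is a homomorphism
$$S\to H_1(H,J)=\ker\big(J\otimes_{\Q H}I(H)\to J\big)$$
whose kernel lies in $\mu(J\otimes B)$. Moreover, $\mu(J\otimes B)\le\fm S$. The same holds with $\E_0$ in place of $\E$.
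\end{lemma}
\begin{proof}
If $v$ is in the kernel, then $\sum v_j\otimes m_j$ lies in the image of $J\otimes B$. Hence $ev\in\mu(J\otimes B)$.

Since $B$ is an $H$-module, the second inclusion reduces to showing that $\mu(\theta(v_j)\otimes b)\in\fm S$, where $v\in S$, $\theta\in\E$, and $b$ is the class of an element $y\in K$. For $s\in\mathbb Z$ define $\theta_s\in\E$ by $\theta_s(x_j)=y^s\theta(x_j)$, letting $\theta_s$ agree with $\theta$ on the other generators. Then $\theta_s(m_j)=\theta(m_j)+sb$. So $\theta_s(v)$ is a polynomial in $s$ whose linear coefficient is $\mu(\theta(v_j)\otimes b)$. This coefficient is a linear combination of the elements $(\theta_s-\theta)v$, which lie in $\fm S$.
\end{proof}

\begin{proposition}\label{reduce}
Suppose that $H$ has a finite $\E$-invariant normal series with abelian factors. Let $\mathcal G$ be the class of finite direct products of groups $D\rtimes H$, where $D$ is trivial or a factor of the series. If $\Q\Gamma$ is a good $(\Gamma,\E)$-module for every $\Gamma\in\mathcal G$, then $\Q F/\fk^a$ is a good $(F,\E)$-module for every $a$.
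\end{proposition}
\begin{proof}
The factor $\fk^e/\fk^{e+1}$ is a quotient of $\Q H\otimes B^{\otimes e}$. So it suffices to show that $\Q\Gamma\otimes B^{\otimes e}$ is good for all $\Gamma\in\mathcal G$. We use induction on $e$, the case $e=0$ being the hypothesis.

Apply Lemma \ref{euler} to the submodule $S$ generated by an element $v$. If $H_1(H,J)$ is good, then $pv\in\fm S=\fm v$ for some $p$ with $\varepsilon(p)$ a power of $\sigma-1$. This gives an operator of the required kind that kills $v$.

By the five-term exact sequence, $H_1(H,J)$ has a finite series whose factors are quotients of modules $H_1(D,J')_H$. Here $D=H_j/H_{j+1}$ is a factor of the given series and $J'=J/JI(H_{j+1})$.

Let $D\rtimes H$ act on $J'\otimes\Q D$, with $D$ multiplying the second factor and $h\in H$ sending $u\otimes a$ to $uh^{-1}\otimes hah^{-1}$. Since $D$ is abelian,
$$H_1(D,J')=\ker\big(J'\otimes_{\Q D}I(D)\to J'\big)$$
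is a section of this module. The group $D$ acts trivially on it, because $u\otimes(z-1)a=ua\otimes(z-1)$ for $z\in D$ and $a\in I(D)$. Thus $D\rtimes H$ acts trivially on $H_1(D,J')_H$.

With the above action, $\Q H\otimes\Q D$ is the regular module of $D\rtimes H$. Hence $J'\otimes\Q D$ is a section of a direct sum of copies of
$$\Q[\Gamma\times(D\rtimes H)]\otimes B^{\otimes(e-1)},$$
which is good by induction. It follows that $H_1(D,J')_H$ is a good $(\Gamma,\E)$-module.
\end{proof}

\section{Tame modules}

In this section and the next two we fix $c\ge1$ and take $R=\gamma_{c+1}(F)$. Put $P=F/R$ and $I=I(P)$. Let $A=\Q\otimes_{\mathbb Z}R/R'$, regarded as a submodule of $M=(\Q P)^d$.

We say that a descending chain $(X_n)$ in a $(\Gamma,\E_0)$-module $X$ has property (AR) if for every submodule $S$ there is $n$ with $S\cap X_n\le\fm S$. By iteration, $\fm$ can then be replaced by any of its powers.

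\begin{lemma}\label{tensor}
Let $\Delta$ be a finite direct power of $P$, and $V$ a free $\Q\Delta$-module of finite rank with trivial action of $\E_0$. Then $X=V\otimes A^{\otimes e}$ is a Noetherian $(\Delta,\E_0)$-module, and the chain
$$X_n=X\cap I(\Delta\times P^e)^n(V\otimes M^{\otimes e})$$
has property {\rm(AR)}.
\end{lemma}
\begin{proof}
For $e=0$ use Lemma \ref{ar} and the fact that $\Q\Delta$ is Noetherian \cite{hall1}. Let $e\ge1$, and take $K=R$ in Section 3. By induction, $X'$ is a Noetherian $(\Delta\times P,\E_0)$-module.

Let $S$ and $J$ be as in Lemma \ref{euler}. By Lemma \ref{ar} there is $a$ such that $H_1(P,J)$ embeds in $H_1(P,\bar J)$, where $\bar J$ is the image of $J$ in $X'/X'I^a$. Since $\E_0$ acts trivially on $P$, the module $H_1(P,\bar J)$ is a section of
$$X''=(X'/X'I^a)^{\oplus d}.$$
The class of $v\in S$ is represented there by $(v_1,\dots,v_d)$. The induction hypothesis applies to the $(\Delta,\E_0)$-module $X''$, so $H_1(P,J)$ is Noetherian.

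In an ascending chain of submodules $S$, the modules $J$ become constant. From that point on the submodules contain $\mu(J\otimes A)$, so they are determined by their images in $H_1(P,J)$. Thus the chain terminates.

For (AR), let $\tilde S\le X''$ consist of all representatives of classes of elements of $S$. If $v\in S\cap X_n$, then $(v_1,\dots,v_d)\in\tilde S\cap X''_{n-a}$, and this lies in $\fm\tilde S$ for large $n$. Hence $v$ has the same class as an element of $\fm S$. Lemma \ref{euler} now gives $v\in\fm S$.
\end{proof}

Let $L=R/\gamma_{c+1}(R)$, and let $\fl$ be the Lie algebra of its Malcev completion. Let $\fl_n$ be the ideal spanned by the logarithms of the images of elements of $R\cap\gamma_n(F)$. Fix a finite direct sum $\fg$ of copies of $\fl$ and of its lower central factors, and give it the induced chain of ideals $\fg_n$.

By a \emph{tensor space} we mean a finite direct sum $T$ of modules $\fg^{\otimes e}$, where $e\ge0$. Let $T_n$ be the kernel of the map onto the corresponding sum of the modules $(\fg/\fg_n)^{\otimes e}$. The space $T/T_n$ is finite-dimensional. The monoid $\E$ acts unipotently on it, because $\E$ acts on the lower central factors of $F$ through powers of $\sigma$.

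\begin{lemma}\label{space}
A tensor space $T$ is a Noetherian $\E_0$-module, and $(T_n)$ has property {\rm(AR)}.
\end{lemma}
\begin{proof}
Form the skew group algebra of $P$ over the tensor algebra of $M$, truncated above degree $c$. The Magnus homomorphism $x_j\mapsto(1+m_j)x_j$ induces an embedding $\fl\to\bigoplus_{e\le c}M^{\otimes e}$. On $\gamma_e(\fl)/\gamma_{e+1}(\fl)$ it gives the natural embedding in $A^{\otimes e}$. The elements of $\gamma_n(F)$ are sent to $1$ modulo the $n$th power of the ideal generated by $M$ and $I$. Hence the degree $e$ component of the image of $\fl_n$ lies in $I(P^e)^{n-e}M^{\otimes e}$.

Taking sums and tensor products, we obtain a finite series of $T$ whose factors embed equivariantly in modules $X=V\otimes A^{\otimes e}$ as in Lemma \ref{tensor}, with $\Delta=1$. The subspace induced by $T_n$ on such a factor is mapped into $X_{n-e}$. So the factors are Noetherian and satisfy (AR).

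It remains to pass (AR) from a submodule $T'$ and the quotient $T/T'$ to $T$. Given $S$, choose $n_0$ with $S\cap T'\cap T_{n_0}\le\fm S$. Choose $b\ge1$ with $\fm^bT\le T_{n_0}$, and then $n\ge n_0$ with $S\cap T_n\le\fm^bS+T'$. Then
$$S\cap T_n\le\fm^bS+(S\cap T'\cap T_{n_0})\le\fm S.$$
\end{proof}

An $\E_0$-module, or an $\E$-module, is \emph{tame} if it is a sum of submodules isomorphic to sections of tensor spaces. Tame modules are closed under sections, sums and tensor products. In particular, $U(\fh)$ is tame for each invariant subalgebra $\fh$ of $\fg$. The \emph{closure} of a subspace $S$ of a tensor space $T$ is $\bigcap_n(S+T_n)$. The closure of a subalgebra of $\fg$ is a subalgebra.

\begin{lemma}\label{tame}
\begin{enumerate}
\item A tame $\E$-module is good. If it is finitely generated, it is Noetherian over $\E_0$.
\item An $\E_0$-section $S/S'$ of a tensor space is null if and only if $S$ lies in the closure of $S'$. The tensor product of a tame module and a null tame module is null.
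\item If $Y'$ is an $\E_0$-submodule of a tame $\E$-module and $\sigma^mY'=Y'$ for some $m\ge1$, then $(\sum_k\sigma^kY')/Y'$ is null.
\item Let $\fn\le\fh$ be $\E_0$-invariant subalgebras of $\fg$. For large $n$, the subalgebra $\fh_1=\fn+(\fh\cap\fg_n)$ is such that $\E_0$ has no nonzero fixed vector in $\fh_1/\fn$. Moreover, $\exp\fh_1$ is joined to $\exp\fh$ by a chain as in Lemma \ref{ind} for $\E_0$, and also for $\E$ if $\fn$ and $\fh$ are $\E$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The second assertion follows from Lemma \ref{space}. For the first, let $S$ be the $\E$-submodule generated by $v\in T$. By (AR), the $\E_0$-coinvariants of $S$ form a section of some $T/T_n$. Hence a power of $\sigma-1$ maps $v$ into $\fm v$.

(2) If $S/S'$ is null, its unipotent quotient $(S+T_n)/(S'+T_n)$ is zero. Conversely, suppose that $S$ lies in the closure of $S'$, and let $S_1/S_2$ be a section of $S/S'$ with trivial action. Then $S_1=S_2+(S_1\cap T_n)$ for all $n$, so $S_1=S_2$ by (AR). The assertion on tensor products follows from this criterion.

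(3) A subspace of $T/T_n$ invariant under $\sigma^m$ is invariant under the unipotent map $\sigma$. Now apply (2).

(4) Let $S/\fn$ be the space of fixed vectors of $\fh/\fn$. Choose $n$ with $S\cap\fg_n\le\fm S\le\fn$. Then $S\cap\fh_1=\fn$. The subalgebras $\fh_1+\gamma_j(\fh)$ form a subnormal chain with finite-dimensional abelian factors on which the monoid acts unipotently. Refine it by invariant flags.
\end{proof}

Any two elements $\theta,\theta'\in\E_0$ are joined by a \emph{line}. Namely, write $\theta'(x_j)=r_j\theta(x_j)$ with $r_j\in R$, and put $\theta_s(x_j)=r_j^s\theta(x_j)$ for $s\in\mathbb Z$. For $r\in R$, the element $\theta_s(r)$ is a product of $\theta(r)$ and $s$th powers of fixed elements of $R$. So its logarithm in $\fl$ is a polynomial in $s$ of degree at most $c$. Consequently, for an element $y$ of a tame module, $\theta_s(y)$ is a polynomial in $s$ whose degree is bounded independently of the line.

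\section{Supports}

Let $\fh$ be an $\E_0$-invariant subalgebra of $\fg$. A \emph{tame $\fh$-module} is a $U(\fh)$-module $Y$ with a compatible action of $\E_0$ for which it is tame. Its submodules are understood to be invariant under both actions. For $u\in\fh$ let $t_u(Y)$ be the set of elements killed by a power of $u$. For a subalgebra $\fn$ put $t_\fn(Y)=\bigcap_{u\in\fn}t_u(Y)$, and call $Y$ an \emph{$\fn$-torsion} module if $t_\fn(Y)=Y$.

Part (2) of the next lemma is a variant of an observation of Fernando and Kac (see \cite{fe}).

\begin{lemma}\label{tors}
Let $Y$ be a tame $\fh$-module.
\begin{enumerate}
\item If $y\in t_u(Y)$, there is $q$ such that $\theta(u)^q\theta'(y)=0$ for all $\theta,\theta'\in\E_0$. The set $t_u(Y)$ is a submodule.
\item The elements of $\fh$ acting locally nilpotently on $Y$ form an $\E_0$-invariant subalgebra, and $Y$ is locally unipotent over it.
\end{enumerate}
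\end{lemma}
\begin{proof}
(1) Let $U_b$ be the span of the products of at most $b$ elements of $\fh$. Since $(\ad u)^c=0$, we have $u^{a+cb}U_b\le U(\fh)u^a$. So $t_u(Y)$ is invariant under $U(\fh)$.

Suppose that $u^by=0$. Along the line from $\theta$ to $\theta'$ we get $\theta_s(u)^b\sum_ky_ks^k=0$, where $\sum_ky_ks^k=\theta_s(y)$. Thus $\theta(u)^by_k\in\sum_{j<k}U_by_j$. By induction on $k$, the element $y_k$ is killed by $\theta(u)^{b+k(c+1)b}$. The degree of $\theta_s(y)$ is bounded, so (1) follows.

(2) Invariance follows from (1). Let $u$ and $v$ act locally nilpotently, and let $\fa$ be the subalgebra they generate. The span of the locally nilpotent elements of $\fa$ is invariant under $e^{s\ad u}$ and $e^{s\ad v}$, so it equals $\fa$. By the Poincar\'e--Birkhoff--Witt theorem each $U(\fa)y$ is finite-dimensional. By Lie's theorem $\fa$ acts nilpotently on it.
\end{proof}

Given a list $\fn_1,\dots,\fn_r$ of $\E_0$-invariant subalgebras, define the \emph{torsion series} of $Y$ by
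$$Y_0=0,\qquad Y_j/Y_{j-1}=t_{\fn_j}(Y/Y_{j-1}).$$
The list \emph{exhausts} $Y$ if $Y_r=Y$. This happens exactly when $Y$ has some series whose $j$th factor is $\fn_j$-torsion. We say that $Y$ is \emph{supported} on a finite family $\JJ$ if every ordering of $\JJ$ exhausts $Y$.

This property passes to sections, to sums and to larger families. A member of $\JJ$ that contains another member can be deleted, as one sees by placing the two next to each other. If $Y$ is supported on $\JJ$ and $\fn\in\JJ$, then $Y/t_\fn(Y)$ is supported on $\JJ\setminus\{\fn\}$.

We write $\tilde\fn$ for the subalgebra generated by all $\sigma^k\fn$. If $\sigma^m\fn=\fn$ for some $m\ge1$, then $\tilde\fn/\fn$ is null by Lemma \ref{tame}.

\begin{lemma}\label{family}
Let $\fh$ be $\E$-invariant. Let $Y$ be a $U(\fh)$-module with a compatible action of $\E$, generated over $U(\fh)$ by a finitely generated tame $\E$-submodule $C$. Suppose that $Y$ is supported on $\JJ$.
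\begin{enumerate}
\item The module $Y$ is supported on a family that is permuted by $\sigma$ and whose members contain members of $\JJ$.
\item Suppose that $\sigma^m$ fixes each member of $\JJ$, where $m\ge1$, and that no nonzero submodule of $Y$ is null as an $\E_0$-module. Then $Y$ is supported on $\{\tilde\fn;\ \fn\in\JJ\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that two lists exhaust $Y$ and differ in just one place, where they have entries $\fa$ and $\fb$. Then the list with $\langle\fa,\fb\rangle$ in that place exhausts $Y$. Indeed, for any quotient $Y'$ of $Y$, Lemma \ref{tors} shows that $Y'/t_{\langle\fa,\fb\rangle}(Y')$ embeds in $Y'/t_\fa(Y')\oplus Y'/t_\fb(Y')$.

Now let $Y$ be supported on both $\JJ$ and $\JJ'$. If we choose one entry from each pair in $\JJ\times\JJ'$, the chosen entries include all of $\JJ$ or all of $\JJ'$. Repeated use of the previous paragraph shows that $Y$ is supported on $\{\langle\fn,\fn'\rangle;\ \fn\in\JJ,\ \fn'\in\JJ'\}$.

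To each family attach the set of invariant subalgebras that contain one of its members. The sets attached to families supporting $Y$ are closed under intersection and permuted by $\sigma$. They satisfy the descending chain condition, by Lemma \ref{space} and K\"onig's lemma. The minimal members of the smallest such set form the required family.

(2) Fix an ordering $\fn_1,\dots,\fn_r$ of $\JJ$. Its torsion series $(Y_j)$ is $\sigma^m$-invariant. Starting from $C_r=C$, we construct Noetherian $\E_0$-submodules $C_j\le Y_j$ with $\sigma^mC_j=C_j$.

Let $u$ run over a finite set generating $\fn_j$ as an $\E_0$-module. By Lemma \ref{tors}(1) there is $q$ with $\theta(u)^qC_j\le Y_{j-1}$ for all these $u$ and all $\theta\in\E_0$. The same then holds for $\theta\in\sigma^{mk}\E_0$, $k\in\mathbb Z$. Let $E_j\le U(\fh)$ be the span of all these powers, and put $C_{j-1}=E_jC_j$. In the end we obtain $E_1\cdots E_rC=0$.

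Put $\tilde E_j=\sum_k\sigma^kE_j$. By Lemma \ref{tame}(3) each $\tilde E_j/E_j$ is null. By Lemma \ref{tame}(2), the submodule $U(\fh)\tilde E_1\cdots\tilde E_rC$ is null, so it is zero. The submodules $U(\fh)\tilde E_{j+1}\cdots\tilde E_rC$ form a series of $Y$, and its $j$th factor is $\tilde\fn_j$-torsion by Lemma \ref{tors}.
\end{proof}

The next lemma shows that a fixed vector forces additional torsion.

\begin{lemma}\label{sep}
Let $\fn<\fh$ be $\E_0$-invariant subalgebras such that $\E_0$ has no nonzero fixed vector in $\fh/\fn$. Let $Y$ be a tame $\fn$-module that is $\fn$-torsion, and let $V$ be a quotient of the $(\exp\fh,\E_0)$-module $\Ind_\fn^\fh Y$. Suppose that the image in $V$ of $\sum g_j\otimes y_j$ is fixed by $\exp\fh$, where the cosets $g_j\exp\fn$ are distinct. Then the tame $\fh$-module generated in $\widehat V$ by the $y_j$ is supported on a family of subalgebras of $\fh$ properly containing $\fn$.
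\end{lemma}
\begin{proof}
Let $X$ be the $U(\fh)$-span of the image of $Y$ in $\widehat V$. It is tame and $\fn$-torsion.

Choose $g\in\exp\fh$ outside all the sets $g_j(\exp\fn)g_l^{-1}$. This is possible because they meet a large finite-dimensional subgroup in proper subvarieties. In the relation $\sum g_jy_j-\sum gg_jy_j=0$ all the cosets are distinct. After translating and renaming, it suffices to prove the conclusion for $y_0$ in a relation
$$y_0+\sum_{j=1}^re^{a_j}y_j=0,\qquad y_j\in X,\quad a_j\in\fh\setminus\fn.$$

There is $\theta\in\E_0$ with $\theta(a_j)-a_j\notin\fn$ for every $j$. Indeed, the hypothesis gives one for each $j$ separately. If $\theta$ works for some indices and $\theta'$ for another, then almost every point of the line joining them works for all these indices. Let $\theta_s$ be the line from $1$ to $\theta$.

Put $h_j(s)=e^{\theta_s(a_j)}e^{sb_j}$ with $b_j\in\fn$, and let
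$$\omega_j=h_j'h_j^{-1}\in\fh[s]$$
be its logarithmic derivative. We can choose $b_j$ so that $\omega_j\notin\fn[s]$. If $a_j$ does not normalize $\fn$, this holds because $b_j$ contributes $\Ad(e^{a_j})b_j$ to $\omega_j(0)$. If $a_j$ normalizes $\fn$, take $b_j=0$. In that case $\omega_j\in\fn[s]$ would give $e^{\theta(a_j)}\in(\exp\fn)e^{a_j}=\exp(a_j+\fn)$, contrary to the choice of $\theta$.

Applying $\theta_s$ to the relation gives
\begin{equation}\label{rel}
z_0(s)+\sum_{j=1}^rh_j(s)z_j(s)=0\qquad(s\in\mathbb Z),
\end{equation}
where $z_j\in X[s]$ and $z_0(0)=y_0$. All the terms lie in a finitely generated module over some $\widehat U(\fa)$. Modulo each power of the maximal ideal, \eqref{rel} is a polynomial identity. As the module is separated, we may differentiate \eqref{rel}.

Put $\nabla_j=d/ds-\omega_j$. For $z\in X[s]$ we have
$$\nabla_j(h_lz)=h_l\big(z'+\Ad(h_l^{-1})(\omega_l-\omega_j)z\big).$$
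So $\nabla_j$ preserves the form of each term of \eqref{rel}, and a power of $\nabla_j$ kills the $j$th term. For any numbering of the terms $1,\dots,r$ we therefore obtain
\begin{equation}\label{elim}
\nabla_1^{q_1}\cdots\nabla_r^{q_r}z_0=0
\end{equation}
with suitable exponents.

Choose a complement $\mathfrak p$ to $\fn$ in $\fh$ such that each $\gamma_k(\fh)$ is the sum of its intersections with $\fn$ and $\mathfrak p$. Suppose that the $\fn$-component $\nu$ of $\omega_j$ has coefficients in $\gamma_k(\fh)$. Conjugating $\nabla_j$ by $\exp\int\nu$ moves that component into $\gamma_{k+1}(\fh)$. Thus $\nabla_j$ is conjugate under $\exp(\fn[s])$ to $d/ds-\eta_j$ with $\eta_j\in\mathfrak p[s]$. We have $\eta_j\ne0$, since $\omega_j\notin\fn[s]$.

Let $u_j$ be the leading coefficient of $\eta_j$, and let $\fn_j$ be the $\E_0$-invariant subalgebra generated by $\fn$ and $u_j$. For every quotient $X'$ of $X$ we have $t_{u_j}(X')=t_{\fn_j}(X')$, by Lemma \ref{tors}. Comparing leading coefficients shows that $\nabla_j$ is injective on $(X'/t_{\fn_j}(X'))[s]$.

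We can now cancel the operators in \eqref{elim} from left to right, passing to the next quotient of the torsion series each time. This shows that $y_0$ lies in the last term of the torsion series of $X$ for $\fn_1,\dots,\fn_r$. The subalgebras $\fn_j$ were chosen independently of the numbering, so the lemma follows.
\end{proof}

For an invariant subalgebra $\fa\le\fh$ and a tame $\fa$-module $Y$ put
$$\II_\fa(Y)=\Ind_\fa^\fh\big(\OO(\fa)\otimes_{U(\fa)}Y\big).$$
This is exact in $Y$, and it equals $\Ind_\fa^\fh Y$ if $Y$ is $\fa$-torsion. In particular $\II_0(Y)=\Q[\exp\fh]\otimes Y$. If $Y$ is a tame $\fh$-module, there are natural maps $\II_\fa(Y)\to\II_\fb(Y)$ for $\fa\le\fb$.

Let $Y$ be supported on $\JJ$. A \emph{stage} of $(Y,\JJ)$ is a pair $(Y',\JJ')$, with $\JJ'$ nonempty, obtained from $(Y,\JJ)$ by zero or more steps
$$(Y',\JJ')\mapsto\big(Y'/t_\fn(Y'),\ \JJ'\setminus\{\fn\}\big),\qquad\fn\in\JJ'.$$
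There are finitely many stages.

\begin{lemma}\label{stage}
Let $Z$ be a submodule of $\II_0(Y)$. Its image in $\II_{\langle\JJ\rangle}(Y)$ has a finite series whose factors are sections of modules
$$Z'\cap\Ind_\fa^\fh t_\fa(Y').$$
Here $(Y',\JJ')$ is a stage, $\fa=\langle\JJ'\rangle$, and $Z'$ is the image of $Z$ in $\II_\fa(Y')$. If all the data are $\E$-invariant, this holds for $\E$-modules.
\end{lemma}
\begin{proof}
Use induction on $|\JJ|$. If $\JJ$ is empty then $Y=0$. Otherwise put $\fa=\langle\JJ\rangle$. By Lemma \ref{tors}, $t_\fa(Y)=\bigcap_{\fn\in\JJ}t_\fn(Y)$. Hence the sequence
$$0\to\Ind_\fa^\fh t_\fa(Y)\to\II_\fa(Y)\to\bigoplus_{\fn\in\JJ}\II_\fa(Y/t_\fn(Y))$$
is exact. The image of $Z$ in the summand indexed by $\fn$ is a quotient of its image in $\II_{\langle\JJ\setminus\{\fn\}\rangle}(Y/t_\fn(Y))$, to which the induction hypothesis applies.
\end{proof}

\section{Group algebras of nilpotent groups}

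We now show that $\Q[\exp\fg]$ is good. The subalgebras given by Lemmas \ref{sep} and \ref{family} may be invariant only under a power of $\sigma$. The first proposition allows us to enlarge them to $\sigma$-invariant ones.

\begin{proposition}\label{null}
Let $\fn\le\fd\le\fh$ be $\E_0$-invariant subalgebras of $\fg$ with $\fd/\fn$ null. Let $Y$ be a tame $\fn$-module that is $\fn$-torsion, and $\bar Y$ a tame $\fd$-module. Let $\pi\colon Y\to\bar Y$ be a homomorphism of tame $\fn$-modules whose kernel is null as an $\E_0$-module. Then the kernel of $\Ind_\fn^\fh Y\to\II_\fd(\bar Y)$ is a null $(\exp\fh,\E_0)$-module.
\end{proposition}
\begin{proof}
By Lemma \ref{space} we may assume the result for all subalgebras properly containing $\fn$. The subalgebra $\fh_1$ of Lemma \ref{tame}(4) contains $\fd$, by Lemma \ref{tame}(2). So Lemma \ref{ind} reduces us to the case where $\fh/\fn$ has no nonzero fixed vector. If $\fh=\fn$, the kernel is $\ker\pi$ by flatness. Assume that $\fh\ne\fn$.

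Let $v=\sum g_j\otimes y_j$ lie in the kernel, with the cosets $g_j\exp\fn$ distinct. We may assume that the $y_j$ generate $Y$. Put $V=(\Ind_\fn^\fh Y)/\fm v$. We must show that $v$ vanishes in $V$. Since $v$ is fixed there, it is enough to show that it vanishes in $\widehat V$.

Put $X=U(\fh)\otimes_{U(\fn)}Y$ and $\bar X=U(\fh)\otimes_{U(\fd)}\bar Y$. The natural map $X\to\bar X$ is the composite
$$X\to U(\fh)\otimes_{U(\fn)}\bar Y\to\bar X.$$
The two kernels are quotients of $U(\fh)\otimes\ker\pi$ and $U(\fh)\otimes(\fd/\fn)\otimes\bar Y$. So $X\to\bar X$ has null kernel, by Lemma \ref{tame}(2).

By Lemma \ref{sep}, the image $X_1$ of $X$ in $\widehat V$ is supported on a family $\JJ$ of subalgebras properly containing $\fn$. Let $Z\le\II_0(X_1)$ be generated by $\sum g_j\otimes y_j$.

Consider a stage $(X',\JJ')$ of $(X_1,\JJ)$. Write $X'=X/X_0$, and let $\bar X'$ be the quotient of $\bar X$ by the image of $X_0$. Then $X'\to\bar X'$ has null kernel. Put $\fa=\langle\JJ'\rangle$ and $\fb=\langle\fa,\fd\rangle$. The subalgebra $\fb$ lies in the closure of $\fa$, so $\fb/\fa$ is null.

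Since $v$ vanishes in $\II_\fd(\bar Y)$, the module $Z$ maps to zero in $\II_\fb(\bar X')$. Thus $Z'\cap\Ind_\fa^\fh t_\fa(X')$ lies in the kernel of
$$\Ind_\fa^\fh t_\fa(X')\to\II_\fb(\bar X').$$
This kernel is null, because $\fa>\fn$. By Lemma \ref{stage} the image of $Z$ in $\II_{\langle\JJ\rangle}(X_1)$ is null, and hence so is its image in $\widehat V$. The latter image is spanned by $v$ and has trivial action, so it is zero.
\end{proof}

\begin{proposition}\label{good}
Let $\fn\le\fh$ be $\E$-invariant subalgebras of $\fg$. Let $Y$ be a tame $\E$-module with a compatible action of $\fn$ for which it is $\fn$-torsion. Then $\Ind_\fn^\fh Y$ is a good $(\exp\fh,\E)$-module. In particular, $\Q[\exp\fg]$ is good.
\end{proposition}
\begin{proof}
Again we may assume the result for larger $\fn$, and that $\E_0$ has no nonzero fixed vector in $\fh/\fn$. By Lemma \ref{tame}(1) we may also assume that $\fh\neq\fn$.

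Let $v=\sum g_j\otimes y_j$, with distinct cosets, and put $V=(\Ind_\fn^\fh Y)/\fm v$. It suffices to prove that the submodule $V_0$ generated by $v$ in $V$ is good. The group $\exp\fh$ acts trivially on $V_0$, so $V_0$ embeds in $\widehat V$.

Let $C$ be the $\E$-submodule of $\widehat V$ generated by the $y_j$, and put $X=U(\fh)C$. Then $V_0$ lies in the image of $\II_0(X)$. By Lemma \ref{tame}(1), finitely many of the elements $\sigma^ky_j$ generate $C$ over $\E_0$. So Lemmas \ref{sep} and \ref{family}(1) show that $X$ is supported on a family $\JJ$ that is permuted by $\sigma$ and consists of subalgebras properly containing $\fn$. Choose $m\geq1$ such that $\sigma^m$ fixes each of them.

Consider a stage $(X',\JJ')$ of $(X,\JJ)$, and put $\fa=\langle\JJ'\rangle$. Let $\bar X'$ be the quotient of $X'$ by its largest submodule that is null as an $\E_0$-module. The kernel of $X\to X'$ is $\sigma^m$-invariant. By Lemma \ref{tame}(3), the kernel of $X\to\bar X'$ is therefore $\sigma$-invariant.

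By Lemma \ref{family}(2), $\bar X'$ is supported on a family of $\E$-invariant subalgebras that properly contain $\fn$ and generate $\tilde\fa$. Lemma \ref{stage} and the induction hypothesis now show that the $\E$-equivariant map
\begin{equation}\label{maps}
\II_0(X)\to\II_{\tilde\fa}(\bar X')
\end{equation}
has good image. Let $Z$ be the intersection of the kernels of the maps \eqref{maps} over all stages. Then $\II_0(X)/Z$ is good.

At each stage, $Z'\cap\Ind_\fa^\fh t_\fa(X')$ lies in the kernel of
$$\Ind_\fa^\fh t_\fa(X')\to\II_{\tilde\fa}(\bar X').$$
Since $\tilde\fa/\fa$ is null, Proposition \ref{null} shows that this kernel is null. By Lemma \ref{stage} the image of $Z$ in $\widehat V$ is null. Hence the image of $\II_0(X)$ in $\widehat V$ is good, and so is $V_0$.

For the last assertion take $\fn=0$, $\fh=\fg$ and $Y=\Q$.
\end{proof}

\section{Proofs of the main results}

Let $w=w(x_1,\dots,x_n)$, and take $d=n+1$.

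\begin{lemma}\label{cases}
In each of the following cases, $\Q F/\fk^a$ is a good $(F,\E)$-module for all $a$.
\begin{enumerate}
\item $K=R=\gamma_{c+1}(\Phi)F^{(l)}$, where $\Phi$ is the normal closure of $x_d$ and $c,l\ge1$.
\item $R=\gamma_{c+1}(F)$ and $K=\gamma_{c+1}(R)$, where $c\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We check the hypothesis of Proposition \ref{reduce}.

(1) Use the derived series modulo $\Phi$, followed by the lower central series of $\Phi$. The monoid $\E$ acts trivially on all the factors. So $\Q\Gamma$ is good for $\Gamma\in\mathcal G$, by Lemma \ref{ind} with $\Delta=1$.

(2) Use the lower central series of $P=F/R$ and of $L=R/K$. Each $\Gamma\in\mathcal G$ has an invariant normal subgroup $\Delta$ that is a direct product of copies of $L$ and its lower central factors. The quotient $\Gamma/\Delta$ is a direct product of copies of $P$ and its lower central factors, so it has a subnormal series with trivial action of $\E$ on the factors. By Lemma \ref{ind} it suffices to show that $\Q\Delta$ is good.

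Let $\exp\fg$ be the Malcev completion of $\Delta$, and let $v\in\Q\Delta$. Proposition \ref{good} gives an operator $p$ killing $v$, with $\varepsilon(p)$ a power of $\sigma-1$. Write $p=\sum gp_g$, where $g$ runs over a left transversal of $\Delta$ in $\exp\fg$ and $p_g\in\Q[\Delta\rtimes\E]$. Each $p_g$ kills $v$, so $\sum p_g$ is the required operator.
\end{proof}

\begin{lemma}\label{seq}
Let $N$ be a normal subgroup of a group $G$ that is nilpotent of class at most $c$, and suppose that $w(G)$ is a torsion-free subgroup of $Z(N)$. Define $\pi\colon F\to G$ by $x_j\mapsto g_j$ for $j\le n$ and $x_d\mapsto g$. Assume that $\pi(K)\le N$, that $\pi(R)$ lies in a marginal subgroup, and that $\Q F/\fk^{c+1}$ is good. Then the sequence $w_k=w(g_1,\dots,g_ig^k,\dots,g_n)$ is polynomial.
\end{lemma}
\begin{proof}
Let $\log$ be the map from $N$ to the Lie algebra of its Malcev completion. It is injective and additive on $w(G)$. Define a function $f$ on $G$ by $f(ty)=\log y$, where $t$ runs over a left transversal of $N$ and $y\in N$, and extend it linearly. Then
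$$f\big(h(z-1)\big)=\log z\qquad(h\in G,\ z\in w(G)).$$
For $y_0,\dots,y_{c+1}\in N$, the Baker--Campbell--Hausdorff formula shows that $\log(y_0y_1^{s_1}\cdots y_{c+1}^{s_{c+1}})$ is a polynomial of degree at most $c$ in the $s_j$. Hence $f$ vanishes on $\Q G\,I(N)^{c+1}$, and $f\pi$ is defined on $\Q F/\fk^{c+1}$.

If $\theta\in\sigma^k\E_0$, then $\pi\theta(w)=w_k$ by marginality. Therefore
$$f\pi\big(x\,\theta(w-1)\big)=\log w_k\qquad(x\in F).$$
Choose $p$ that kills $w-1$ modulo $\fk^{c+1}$ and has $\varepsilon(p)=(\sigma-1)^q$. Applying $f\pi$ to $\sigma^kp(w-1)$ for all $k$, we see that the $q$th difference of $(\log w_k)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $c\geq1$ bound the classes of the three factors, and take $R$ and $K$ as in Lemma \ref{cases}(2). Then $\pi(R)\le N_2$ and $\pi(K)\le N_1$. Apply Lemma \ref{seq} with $N=N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
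Let $1\le N_1\le N_2\le G$ be a normal series with nilpotent factors, and suppose that $w$ takes finitely many values in $G$. Then $w(G)$ is finitely generated and its centralizer has finite index. By Schur's theorem its torsion elements form a finite subgroup with abelian quotient. Factoring out this subgroup, we may assume that $N_0=w(G)$ is free abelian. We will show that $N_0=1$.

By Fitting's theorem we may replace $N_1$ and $N_2$ by their products with $N_0$. The group $N_1$ acts on $N_0$ unipotently and through a finite quotient, so $N_0\le Z(N_1)$. For $z\in N_0$ we have
$$w(g_1,\dots,g_iz^k,\dots,g_n)=w(g_1,\dots,g_n)a^k$$
for some $a\in N_0$ independent of $k$. There are only finitely many values, so $a=1$. Thus $N_0$ is marginal.

Suppose that $N_j$ is marginal, where $j\in\{0,1\}$, and let $g\in N_{j+1}$. Take $R=K$ as in Lemma \ref{cases}(1), with $c$ bounding the classes of the factors and $l$ bounding the derived length of $G$. Then $\pi(R)\le N_j$. By Lemma \ref{seq} the sequence $(w_k)$ is polynomial. It takes finitely many values in a torsion-free abelian group, so it is constant. Since $i$ and $g_1,\dots,g_n$ are arbitrary, $N_{j+1}$ is marginal.

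Hence $N_2$ is marginal. In the same way, Theorem \ref{poly} now shows that $G$ is marginal. So every $w$-value equals $w(1,\dots,1)=1$, as required.
\end{proof}

The last proof is the ultraproduct argument from the appendix to \cite{fm}.

\begin{proof}[Proof of Corollary \ref{bound}]
Suppose that the groups $G_j$ satisfy the hypotheses and that $|w(G_j)|>j$. A nonprincipal ultraproduct $G$ of the $G_j$ has Fitting length at most three and at most $m$ values of $w$. By Theorem \ref{main}, $w(G)$ has finite order, say $s$.

The products of at most $s$ elements that are $w$-values or their inverses therefore form a subgroup of order $s$ in $G$. This is a first-order statement, so it holds in infinitely many $G_j$. For these groups $|w(G_j)|=s$, a contradiction.
\end{proof}

\end{document}
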